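\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ADMT}{\textnormal{ADMT}}
\newcommand{\SCMT}{\textnormal{SCMT}}
\newcommand{\CMT}{\textnormal{CMT}}

\title[Weighted Moser--Trudinger Inequalities: A Short Proof]{A Short Proof of the Sharp Weighted Moser--Trudinger Inequalities and the Existence of Maximizers on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar, Lam, Mahanta and Sarkar recently found the sharp constants in a family of weighted Moser--Trudinger inequalities on the Heisenberg group and proved that maximizers exist in the singular subcritical range. This article gives a short proof of these results for their full range of parameters. All the sharp constants are read off from one two-sided estimate. Its upper half is obtained by integrating along horizontal spirals and comparing two level sets, so that no earlier Moser--Trudinger inequality is assumed. All the maximizers then come from the direct method and one compactness lemma.
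\end{abstract}

\maketitle

\section{Introduction and Main Results}
At the borderline Sobolev exponent, a bound on the gradient controls an exponential integral of the function. The two basic questions are how large the constant in the exponential may be and whether the resulting supremum is attained.

\subsection{The Moser--Trudinger Inequality: Classical Background}
For a bounded domain $\Omega\subset\mathbb{R}^n$, Yudovich, Poho\v{z}aev and Trudinger discovered the exponential integrability of functions in $W_0^{1,n}(\Omega)$. Moser \cite{Moser} found the best constant by symmetrization, and Carleson--Chang \cite{CC} showed that the supremum is attained on a ball. Adams \cite{Adams} reached the best constant by another route, which combines a potential representation, O'Neil's convolution inequality and a one-dimensional lemma going back to Garsia.

\subsection{Passing to the Heisenberg Group}
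We write $\xi=(z,t)$, $z=x+iy$, for the points of $\Hn=\mathbb{C}^n\times\mathbb{R}$, with identity $O$ and group law
\[
\xi\circ\xi'=\big(z+z',\,t+t'+2(y\cdot x'-x\cdot y')\big).
\]
Lebesgue measure is invariant under translations on either side and under inversion. The horizontal gradient $D_Hu$ has components $X_ju$ and $Y_ju$, where $X_j=\partial_{x_j}+2y_j\partial_t$ and $Y_j=\partial_{y_j}-2x_j\partial_t$ are left-invariant. Set
\[
Q=2n+2,\qquad Q'=\frac{Q}{Q-1},\qquad \delta_\rho(z,t)=(\rho z,\rho^2t),\qquad r(\xi)=(|z|^4+t^2)^{1/4}.
\]
Let $B_\rho=\{r<\rho\}$ and $\Sigma=\{r=1\}$. One has $|D_Hr|=|z|/r$. In polar coordinates $\xi=\delta_\rho\omega$ with $\omega\in\Sigma$, Lebesgue measure is $\rho^{Q-1}\dd\rho\dd\mu(\omega)$; see \cite[Proposition 1.15]{FS}. The critical constant is
\[
\alpha_Q=Q\,c_Q^{1/(Q-1)},\qquad c_Q=\int_\Sigma|z|^Q\dd\mu .
\]
The space $HW^{1,Q}(\Hn)=\{u\in L^Q\colon |D_Hu|\in L^Q\}$ is reflexive, $C_0^\infty(\Hn)$ is dense in it, and its nonzero elements have $D_Hu\ne0$. The only embedding theorem we need is that of Rellich: every bounded sequence in $HW^{1,Q}(\Hn)$ has a subsequence converging in $L^1_{\mathrm{loc}}$; see \cite{GN}.

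\subsubsection{\textbf{Literature Survey}}
Following Adams' route, Cohn--Lu \cite{CL} proved that $\alpha_Q$ is the best constant on bounded domains of $\Hn$. Lam--Lu--Tang \cite{LLT12} added the weight $r^{-\beta}$. The critical and subcritical inequalities on the whole group were deduced from the bounded case by Lam--Lu \cite{LL} and Lam--Lu--Tang \cite{LLT14}; see also Fontana--Morpurgo--Qin \cite{FMQ} for the passage from local to global. Chen--Lu--Zhu \cite{CLZ} derived the unweighted Adimurthi--Druet-type inequality from the critical one by scaling.

In $\mathbb{R}^n$, Lam--Lu--Zhang \cite{LLZ} found the growth rate of the subcritical supremum and its relation to the critical one. Maximizers were studied there by Ishiwata--Nakamura--Wadade \cite{INW}, Lam \cite{Lam} and Ikoma--Ishiwata--Wadade \cite{IIW}. The work closest to the present one is that of Kumar--Lam--Mahanta--Sarkar \cite{KLMS}, who carried this theory over to $\Hn$.

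\subsection{Notations}
Fix $0\le\beta<Q$ and put
\[
\sigma=1-\frac{\beta}{Q},\qquad \mathrm{d}\nu=\frac{\mathrm{d}\xi}{r(\xi)^\beta},\qquad
\Phi(s)=\sum_{j\ge Q-1}\frac{s^j}{j!},\qquad
J_\alpha(u)=\int\Phi\big(\sigma\alpha|u|^{Q'}\big)\dd\nu .
\]
We abbreviate $J=J_{\alpha_Q}$. Suprema over $u$ are taken over nonzero elements of $HW^{1,Q}(\Hn)$, and $\|\cdot\|_Q$ is the unweighted $L^Q$-norm. The constants in $\lesssim$ and $\gtrsim$ depend only on $Q$ and $\beta$. We use freely that
\[
\Phi'(s)\le e^s,\qquad \frac{s^{Q-1}}{(Q-1)!}\le\Phi(s)\le s^{Q-1}e^s,\qquad \lim_{s\to\infty}e^{-s}\Phi(s)=1 .
\]
The dilate $u_\theta=u\circ\delta_{1/\theta}$ satisfies, for every Borel function $F\ge0$,
\begin{equation}\label{scale}
\|D_Hu_\theta\|_Q=\|D_Hu\|_Q,\quad \|u_\theta\|_Q=\theta\|u\|_Q,\quad \int F(|u_\theta|)\dd\nu=\theta^{Q-\beta}\int F(|u|)\dd\nu .
\end{equation}

\subsection{Highlights of the Main Results}
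The next five theorems contain the eight main results stated in \cite[Section 1.4]{KLMS}. Each inequality is stated together with its attainment result.

\begin{theorem}[\textbf{The Adimurthi--Druet-Type Inequality}]\label{AD}
For $\alpha\ge0$ and $\tau>0$, the quantity
\[
\ADMT(\alpha,\beta,\tau):=\sup_{\|D_Hu\|_Q^Q+\tau\|u\|_Q^Q\le1}\int\Phi\Big(\sigma\alpha_Q\big(1+\alpha\tau\|u\|_Q^Q\big)^{\frac1{Q-1}}|u|^{Q'}\Big)\dd\nu
\]
is finite if and only if $\alpha<1$.
\end{theorem}

\begin{theorem}[\textbf{The Subcritical Inequality}]\label{SC}
For $\alpha>0$, the quantity
\[
\SCMT(\alpha,\beta):=\sup_{\|D_Hu\|_Q\le1}\frac{J_\alpha(u)}{\|u\|_Q^{Q-\beta}}
\]
is finite if and only if $\alpha<\alpha_Q$. If $\kappa:=(\alpha/\alpha_Q)^{Q-1}$ lies in $[\frac12,1)$, then
\[
(1-\kappa)^{-\sigma}\lesssim\SCMT(\alpha,\beta)\lesssim(1-\kappa)^{-\sigma}.
\]
The supremum is attained whenever $\alpha<\alpha_Q$ and $\beta>0$.
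\end{theorem}

\begin{theorem}[\textbf{The Caffarelli--Kohn--Nirenberg-Type Inequality}]\label{CKN}
For $\vartheta\ge Q$, the best constant $K_\vartheta$ in
\[
\|u\|_{L^\vartheta(\nu)}\le K_\vartheta\|u\|_Q^{\frac{Q-\beta}{\vartheta}}\|D_Hu\|_Q^{1-\frac{Q-\beta}{\vartheta}},\qquad u\in HW^{1,Q}(\Hn),
\]
is finite, and $\vartheta^{-1/Q'}K_\vartheta\to(e\sigma\alpha_QQ')^{-1/Q'}$ as $\vartheta\to\infty$.
\end{theorem}

\begin{theorem}[\textbf{The Inequality under Inhomogeneous Norm Constraints}]\label{IN}
For $\alpha,a,b>0$, the quantity
\[
\CMT_{a,b}(\alpha,\beta):=\sup_{\|D_Hu\|_Q^a+\|u\|_Q^b\le1}J_\alpha(u)
\]
is finite if and only if $\alpha<\alpha_Q$, or $\alpha=\alpha_Q$ and $b\le Q$. It satisfies
\begin{equation}\label{identity}
\CMT_{a,b}(\alpha,\beta)=\sup_{0<\zeta<\alpha}\bigg(\frac{1-(\zeta/\alpha)^{a/Q'}}{(\zeta/\alpha)^{b/Q'}}\bigg)^{\frac{Q-\beta}{b}}\SCMT(\zeta,\beta).
\end{equation}
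For $\beta>0$, it is attained if $\alpha<\alpha_Q$, or $\alpha=\alpha_Q$ and $b<Q$.
\end{theorem}

\begin{theorem}[\textbf{The Improved Subcritical Inequality}]\label{IMP}
For $\alpha>0$, the quantity
\[
\SCMT_{\mathrm e}(\alpha,\beta):=\sup_{\|D_Hu\|_Q\le1}\frac{1}{\|u\|_Q^{Q-\beta}}\int|u|^Qe^{\sigma\alpha|u|^{Q'}}\dd\nu
\]
is finite if and only if $\alpha<\alpha_Q$. It is attained whenever $\alpha<\alpha_Q$ and $\beta>0$.
\end{theorem}

All five are deduced from the following estimate, in which both norms are prescribed.

\begin{theorem}[\textbf{The Two-Sided Estimate}]\label{key}
For $p,q>0$, let
\[
\mathcal M(p,q):=\sup\big\{J(u)\colon\ \|D_Hu\|_Q^Q=p,\ \|u\|_Q^Q=q\big\}.
\]
Then $\mathcal M(p,q)=+\infty$ for $p\ge1$, while
\[
\mathcal M(p,q)\lesssim\Big(\frac{q}{1-p}\Big)^\sigma\ \ \text{for }0<p<1,\qquad
\mathcal M(p,q)\gtrsim\Big(\frac{q}{1-p}\Big)^\sigma\ \ \text{for }\tfrac12\le p<1 .
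\]
\end{theorem}

\subsection{Novelty and Contributions of the Present Work}
The contribution lies in the proofs. Up to scaling, Theorem \ref{key} is the two-sided subcritical bound of \cite{LLZ,KLMS}, and Euclidean upper bounds of this shape appear in \cite{LLT17}. The simplifications are as follows.

\begin{itemize}
\item[$\triangleright$] The proofs in \cite{KLMS} quote the sharp weighted inequalities on bounded domains \cite{LLT12} and on $\Hn$ \cite{LL}. Here that chain of results, including O'Neil's inequality, is replaced by Lemma \ref{levels} and its application to two pairs of levels.

\item[$\triangleright$] The single test-function estimate \eqref{test} gives every sharpness statement. In particular, Theorem \ref{AD} needs no iterated-logarithm test sequence or asymptotic expansion, and Theorem \ref{CKN} needs no interpolation or Stirling formula.

\item[$\triangleright$] One compactness lemma, proved by bounded convergence, gives every maximizer. For Theorem \ref{IN}, the proof in \cite{KLMS} passes through \eqref{identity}, the attainment and continuity of $\SCMT$, and two endpoint limits. We take the weak limit of a maximizing sequence instead.
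\end{itemize}

Several ideas are borrowed. The spirals are those of Kor\'anyi--Reimann \cite{KR} (see also \cite{BT}), and the pointwise bound they yield is that of Cohn--Lu \cite{CL}. Working with the energy between two levels is Maz'ya's method \cite{Mazya}; a related passage from a volume--capacity inequality to a critical exponential inequality is made by Deng--Wang--Zhou \cite{DWZ} in the complex Monge--Amp\`ere setting. The cutting height $h$ below comes from \cite{LL,LLZ}, and Step 2 adapts Garsia's argument as presented in \cite{Adams}. The substitution in Section \ref{secAD} is from \cite{CLZ,KLMS}. The link between exponential and interpolation constants goes back to Ozawa \cite{Ozawa}; see \cite{INW,RY} for weighted versions. Compactness is drawn from the decay of the weight as in \cite{KLMS}, and concentration is excluded by the inequality itself as in \cite{IIW}.

Section \ref{seckey} proves Theorem \ref{key}. Sections \ref{secAD}--\ref{secIN} deduce Theorems \ref{AD}--\ref{IMP}, and Section \ref{secopen} records what is not covered.

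\section{The Two-Sided Estimate}\label{seckey}
For $u\in C_0^\infty(\Hn)$ and $0<a<b\le\infty$, write
\[
m(a)=\big|\{|u|>a\}\big|,\qquad \mathcal E(a,b)=\int_{\{a<|u|<b\}}|D_Hu|^Q\dd\xi .
\]
The following lemma is the source of the constant $\alpha_Q$.

\begin{lemma}\label{levels}
There is $C_0=C_0(Q)>0$ such that, whenever $0<a<b$ and $m(b)>0$,
\[
b-a\le\mathcal E(a,b)^{1/Q}\bigg(\frac1{\alpha_Q}\ln\frac{m(a)}{m(b)}+C_0\bigg)^{1/Q'} .
\]
\end{lemma}

\begin{proof}
Let $\Omega=\{|u|>a\}$, $S=\{|u|>b\}$, $f=|D_Hu|\chi_{\{a<|u|<b\}}$ and $k=c_Q^{-1}(|z|/r^2)^{Q-1}$. We first show that
\begin{equation}\label{point}
b-a\le\int f(\eta)\,k(\xi^{-1}\circ\eta)\dd\eta\qquad\text{for all }\xi\in S .
\end{equation}
By left invariance we may take $\xi=O$. The map
\[
T(z,t)=\big(e^{-it|z|^{-2}\ln r(z,t)}z,\,t\big),\qquad z\ne0,
\]
rotates each sphere on which $|z|$ and $t$ are constant, so it preserves $k$ and Lebesgue measure. For $\omega=(z,t)\in\Sigma$ with $z\ne0$, the spiral
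\[
\rho\mapsto T(\delta_\rho\omega)=(Z(\rho),\rho^2t),\qquad Z(\rho)=\rho^{1-it/|z|^2}z,
\]
runs from $O$ to infinity. Its velocity lies in the span of the $X_j,Y_j$, because $(\rho^2t)'=-2\operatorname{Im}(\overline Z\cdot Z')$. Its horizontal speed is $|Z'|=(|z|^4+t^2)^{1/2}/|z|=1/|z|$. Along the spiral, $|u|$ has to descend from $b$ to $a$, and hence
\[
b-a\le\frac1{|z|}\int_0^\infty f\big(T(\delta_\rho\omega)\big)\dd\rho .
\]
Integrating against the probability measure $c_Q^{-1}|z|^Q\dd\mu(\omega)$ gives $b-a\le\int(f\circ T)\,k\dd\eta=\int fk\dd\eta$, which is \eqref{point}.

Averaging \eqref{point} over $S$ and applying H\"older's inequality, we get
\begin{equation}\label{average}
b-a\le\mathcal E(a,b)^{1/Q}\Big(\int_\Omega g^{Q'}\dd\eta\Big)^{1/Q'},\qquad g(\eta):=\frac1{|S|}\int_Sk(\xi^{-1}\circ\eta)\dd\xi .
\end{equation}
Since $k(\delta_\rho\omega)>s$ exactly when $\rho<|z|(c_Qs)^{-1/(Q-1)}$, polar coordinates give $|\{k>s\}|=\alpha_Q^{-1}s^{-Q'}$. Therefore
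\[
g\le\frac1{|S|}\int_0^\infty\min\big\{|S|,\alpha_Q^{-1}s^{-Q'}\big\}\dd s=Q(\alpha_Q|S|)^{-1/Q'}=:N .
\]
Let $\phi$ be the convex function with $\phi(0)=0$ and $\phi'(s)=Q'\min\{s,N\}^{Q'-1}$. Then $g^{Q'}=\phi(g)$, and Jensen's inequality yields
\begin{align*}
\int_\Omega g^{Q'}\dd\eta&\le\sup_{\xi}\int_\Omega\phi\big(k(\xi^{-1}\circ\eta)\big)\dd\eta
\le\int_0^\infty\phi'(s)\min\big\{|\Omega|,\alpha_Q^{-1}s^{-Q'}\big\}\dd s\\
&=\frac1{\alpha_Q}\bigg(1+\ln\frac{Q^{Q'}|\Omega|}{|S|}+Q\bigg).
\end{align*}
The three terms come from splitting the last integral at the points $(\alpha_Q|\Omega|)^{-1/Q'}<N$. Inserting this bound in \eqref{average} proves the lemma.
\end{proof}

In the upper bound, the weight enters only through the inequality
\begin{equation}\label{weight}
\int\psi\dd\nu\lesssim\Big(\int\psi\dd\xi\Big)^\sigma\qquad\text{for }0\le\psi\le1 .
\end{equation}
It follows from $\int\psi\dd\nu\le\nu(B_1)\rho^{Q-\beta}+\rho^{-\beta}\int\psi\dd\xi$ on choosing $\rho^Q=\int\psi\dd\xi$.

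\subsection{Proof of Theorem \ref{key}}
By density and Fatou's lemma, it suffices to prove the upper bound for $u\in C_0^\infty(\Hn)$ with $\|D_Hu\|_Q^Q=p<1$ and $\|u\|_Q^Q=q>0$. Put
\[
h=(1-p)^{1/Q},\qquad R=\frac q{1-p},
\]
so that $m(h)\le R$ by Chebyshev's inequality. For $t>1$, define
\[
\ell(t)=\frac1{\alpha_Q}\ln\frac R{m(t)}+C_0+1,\qquad d(t)=\ell(t)-t^{Q'},
\]
with $d(t)=+\infty$ if $m(t)=0$. We show that the deficit $d$ is nonnegative and is seldom small.

\smallskip
\noindent\emph{Step 1: little energy lies above a level of small deficit.}
Suppose $m(t)>0$. Lemma \ref{levels} for the levels $h<t$ and H\"older's inequality for two-term sums give
\[
t\le h\cdot1+\mathcal E(h,t)^{1/Q}(\ell(t)-1)^{1/Q'}\le\big(h^Q+\mathcal E(h,t)\big)^{1/Q}\ell(t)^{1/Q'} .
\]
Since $h^Q+\mathcal E(h,t)\le1-\mathcal E(t,\infty)$, we obtain $\big(1-d(t)/\ell(t)\big)^{Q-1}\le1-\mathcal E(t,\infty)$. With Bernoulli's inequality, this shows that
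\begin{equation}\label{deficit}
d(t)\ge0,\qquad \mathcal E(t,\infty)\le Q\,d(t)\,t^{-Q'} .
\end{equation}

\smallskip
\noindent\emph{Step 2: for $\lambda\ge1$, the set $G_\lambda=\{t^{Q'}\colon t>1,\ d(t)\le\lambda\}$ has measure $\lesssim\lambda$.}
Let $a^{Q'},b^{Q'}\in G_\lambda$ with $\Delta:=b^{Q'}-a^{Q'}\ge\lambda$. Then $\ell(b)-\ell(a)\le\Delta+\lambda\le2\Delta$. The mean value theorem, Lemma \ref{levels} for the levels $a<b$, and \eqref{deficit} give
\[
\Delta^Q\le(Q')^Qb^{Q'}(b-a)^Q\lesssim b^{Q'}\mathcal E(a,\infty)\,\Delta^{Q-1}\lesssim\lambda\,\frac{b^{Q'}}{a^{Q'}}\,\Delta^{Q-1}.
\]
Thus $\Delta\le C_1\lambda(1+\Delta/a^{Q'})$ for some $C_1=C_1(Q)\ge1$. If $a^{Q'}\ge2C_1\lambda$, this forces $\Delta\le2C_1\lambda$. Hence $G_\lambda\cap[2C_1\lambda,\infty)$ has diameter at most $2C_1\lambda$, and $|G_\lambda|\le4C_1\lambda$.

\smallskip
\noindent\emph{Step 3: the upper bound.}
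By \eqref{weight} and the definition of $\ell$, we have $\nu(\{|u|>t\})\lesssim m(t)^\sigma\lesssim R^\sigma e^{-\sigma\alpha_Q\ell(t)}$ for $t>1$. The layer-cake formula and \eqref{weight} now yield
\begin{align*}
J(u)&\lesssim\int\min\{|u|,1\}^Q\dd\nu+\int_1^\infty e^{\sigma\alpha_Qs}\,\nu\big(\{|u|^{Q'}>s\}\big)\dd s\\
&\lesssim q^\sigma+R^\sigma\int_1^\infty e^{-\sigma\alpha_Qd(s^{1/Q'})}\dd s
\le R^\sigma\Big(1+\sum_{j\ge1}e^{-\sigma\alpha_Q(j-1)}|G_j|\Big)\lesssim R^\sigma .
\end{align*}

\smallskip
\noindent\emph{Step 4: the lower bound.}
For $L\ge1$, take Moser's function
\[
w_L=\alpha_Q^{-1/Q'}L^{-1/Q}\min\big\{L,\,Q\ln^+(1/r)\big\}.
\]
In polar coordinates, $\|D_Hw_L\|_Q^Q=\alpha_Q^{1-Q}Q^{Q-1}c_Q=1$. Also $\|w_L\|_Q^Q\lesssim1/L$, because $\ln^+(1/r)\in L^Q$. On the ball $B_{e^{-L/Q}}$, whose $\nu$-measure is $\nu(B_1)e^{-\sigma L}$, we have $\alpha_Qw_L^{Q'}=L$. By \eqref{scale}, a dilate $v_L$ of $w_L$ therefore satisfies
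\begin{equation}\label{test}
\|D_Hv_L\|_Q=\|v_L\|_Q=1,\qquad \nu\big(\{\alpha_Qv_L^{Q'}=L\}\big)\gtrsim L^\sigma e^{-\sigma L}.
\end{equation}
Testing with a dilate of $p^{1/Q}v_L$, we find
\[
\mathcal M(p,q)\gtrsim(qL/p)^\sigma e^{-\sigma L}\,\Phi\big(\sigma p^{1/(Q-1)}L\big).
\]
If $p\ge1$, the right-hand side tends to infinity with $L$. If $\frac12\le p<1$, choose $L=1/(1-p)$. Then $p^{1/(Q-1)}L\ge pL=L-1\ge1$, so the right-hand side is $\gtrsim(qL)^\sigma$. \qed

\begin{remark}
The proofs in \cite{KLMS} take as known the inequality $\int_\Omega e^{\sigma\alpha_Q|w|^{Q'}}\dd\nu\lesssim|\Omega|^\sigma$ of \cite{LLT12}, for bounded open $\Omega$ and $w\in HW_0^{1,Q}(\Omega)$ with $\|D_Hw\|_Q\le1$. A reader who grants it may replace Lemma \ref{levels} and Steps 1--3 by the truncation of \cite{LL,LLZ}. Take $\Omega=\{|u|>h\}$ and $w=p^{-1/Q}(|u|-h)^+$. H\"older's inequality gives $|u|^{Q'}\le w^{Q'}+1$ on $\Omega$, and \eqref{weight} handles the complement. Thus $J(u)\lesssim|\Omega|^\sigma+q^\sigma\lesssim R^\sigma$.
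\end{remark}

\section{The Adimurthi--Druet-Type Inequality}\label{secAD}
By Theorem \ref{key}, it is enough to compute the ratio $q/(1-p)$ along the constraint.

\subsection{Proof of Theorem \ref{AD}}
For an admissible $u$, put $s=\tau\|u\|_Q^Q\in(0,1)$ and $w=(1+\alpha s)^{1/Q}u$. The integral in the theorem equals $J(w)$, and
\[
\tau\|w\|_Q^Q=s(1+\alpha s),\qquad 1-\|D_Hw\|_Q^Q\ge1-(1+\alpha s)(1-s)\ge(1-\alpha)s .
\]
For $\alpha<1$, Theorem \ref{key} gives $J(w)\lesssim(\tau(1-\alpha))^{-\sigma}$.

For $\alpha=1$ and $s\in(0,1)$, every $w$ with $\|D_Hw\|_Q^Q=1-s^2$ and $\tau\|w\|_Q^Q=s(1+s)$ arises from the admissible function $u=(1+s)^{-1/Q}w$. Hence
\[
\ADMT(1,\beta,\tau)\ge\mathcal M\big(1-s^2,\,s(1+s)/\tau\big)\gtrsim(\tau s)^{-\sigma}\to+\infty\qquad\text{as }s\to0 .
\]
The case $\alpha>1$ follows by monotonicity. \qed

\section{The Subcritical Inequalities and Their Maximizers}\label{secSC}
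Call a continuous, strictly increasing function $F\colon[0,\infty)\to[0,\infty)$ \emph{subcritical} if $F(t)\le C\Phi(\sigma\gamma t^{Q'})$ for all $t\ge0$, with some $C>0$ and $0<\gamma<\alpha_Q$. For $\alpha<\alpha_Q$, both $\Phi(\sigma\alpha t^{Q'})$ and $t^Qe^{\sigma\alpha t^{Q'}}$ are subcritical, with any $\gamma\in(\alpha,\alpha_Q)$.

\begin{lemma}\label{compact}
Let $\beta>0$ and let $F$ be subcritical. If $\|D_Hu_j\|_Q\le1$ and $\|u_j\|_Q$ is bounded, then along a subsequence $u_j\rightharpoonup u$ in $HW^{1,Q}(\Hn)$ and $\int F(|u_j|)\dd\nu\to\int F(|u|)\dd\nu$.
\end{lemma}

\begin{proof}
By Rellich's theorem, a subsequence converges to some $u$ weakly and almost everywhere. Fix $\gamma'\in(\gamma,\alpha_Q)$. Theorem \ref{key}, applied to $(\gamma'/\alpha_Q)^{1/Q'}v$, bounds $J_{\gamma'}(v)$ uniformly over $v\in\{u,u_1,u_2,\dots\}$. The truncation $F_N(t)=F(\min\{t,N\})$ satisfies
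\[
F_N(t)\le C_Nt^Q,\qquad 0\le F(t)-F_N(t)\le\varepsilon_N\Phi(\sigma\gamma't^{Q'}),
\]
where $\varepsilon_N\to0$ as $N\to\infty$. Consequently,
\[
0\le\int F(|v|)\dd\nu-\int_{B_\rho}F_N(|v|)\dd\nu\le\varepsilon_NJ_{\gamma'}(v)+C_N\rho^{-\beta}\|v\|_Q^Q .
\]
The right-hand side is uniformly small if first $N$ and then $\rho$ are taken large. For fixed $N$ and $\rho$, we have $\int_{B_\rho}F_N(|u_j|)\dd\nu\to\int_{B_\rho}F_N(|u|)\dd\nu$ by bounded convergence.
\end{proof}

\subsection{Proof of Theorems \ref{SC} and \ref{IMP}}
Let $\kappa=(\alpha/\alpha_Q)^{Q-1}$, so that $J_\alpha(u)=J(\kappa^{1/Q}u)$. For $\kappa<1$, Theorem \ref{key} gives $\SCMT(\alpha,\beta)\lesssim(1-\kappa)^{-\sigma}$. Restricting to $\|D_Hu\|_Q=\|u\|_Q=1$ gives $\SCMT(\alpha,\beta)\ge\mathcal M(\kappa,\kappa)$. This is $\gtrsim(1-\kappa)^{-\sigma}$ for $\frac12\le\kappa<1$ and infinite for $\kappa\ge1$.

It follows that $\SCMT_{\mathrm e}(\alpha,\beta)$ is finite for $\alpha<\alpha_Q$, since its integrand is subcritical. It is infinite for $\alpha\ge\alpha_Q$, since $\Phi(\sigma\alpha t^{Q'})\le(\sigma\alpha)^{Q-1}t^Qe^{\sigma\alpha t^{Q'}}$.

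Now let $\alpha<\alpha_Q$ and $\beta>0$. Let $F$ be either integrand and let $A\in(0,\infty)$ be the corresponding supremum. By \eqref{scale}, there is a maximizing sequence with $\|u_j\|_Q=1$. Lemma \ref{compact} provides a weak limit $u$ with $\int F(|u|)\dd\nu=A$, so $u\ne0$. By weak lower semicontinuity, $\|D_Hu\|_Q\le1$ and $\|u\|_Q\le1$. Hence $u$ is admissible and its quotient is at least $A$, that is, $u$ is a maximizer. \qed

\section{The Caffarelli--Kohn--Nirenberg-Type Inequality}\label{secCKN}
Here the upper bound is a pointwise comparison, and the lower bound comes from \eqref{test}.

\subsection{Proof of Theorem \ref{CKN}}
Fix $0<\alpha<\alpha_Q$ and put
\[
P_\vartheta=\max_{t\ge0}\,t^\vartheta e^{-\sigma\alpha t^{Q'}}=\Big(\frac{\vartheta}{e\sigma\alpha Q'}\Big)^{\vartheta/Q'} .
\]
Using $t^\vartheta\le t^Q$ for $t\le1$ and $t^\vartheta\le P_\vartheta e^{\sigma\alpha t^{Q'}}$ for $t\ge1$, we get $t^\vartheta\le C(1+P_\vartheta)\Phi(\sigma\alpha t^{Q'})$ with $C$ independent of $\vartheta$. By homogeneity, $K_\vartheta$ may be computed on functions with $\|D_Hu\|_Q=1$, and so
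\[
K_\vartheta^\vartheta\le C(1+P_\vartheta)\,\SCMT(\alpha,\beta)<+\infty .
\]
In the other direction, \eqref{test} with $L=\vartheta/(\sigma Q')\ge1$ gives
\[
K_\vartheta^\vartheta\ge\int v_L^\vartheta\dd\nu\gtrsim e^{-\sigma L}\Big(\frac L{\alpha_Q}\Big)^{\vartheta/Q'}=\Big(\frac{\vartheta}{e\sigma\alpha_QQ'}\Big)^{\vartheta/Q'} .
\]
Take $\vartheta$-th roots, divide by $\vartheta^{1/Q'}$, let $\vartheta\to\infty$, and then let $\alpha\to\alpha_Q$. \qed

\section{The Inequality under Inhomogeneous Norm Constraints and Its Maximizer}\label{secIN}
In this case the estimate that proves finiteness also excludes concentration.

\subsection{Proof of Theorem \ref{IN}}
The admissible functions are exactly those of the form $u=\rho v$, where
\[
0<\rho<1,\qquad \|D_Hv\|_Q\le1,\qquad 0<\|v\|_Q\le\theta_\rho:=(1-\rho^a)^{1/b}/\rho .
\]
Put $\zeta=\alpha\rho^{Q'}$, so that $J_\alpha(u)=J_\zeta(v)$. By \eqref{scale}, the supremum of $J_\zeta(v)$ over these $v$ is $\theta_\rho^{Q-\beta}\SCMT(\zeta,\beta)$. This proves \eqref{identity} as an identity in $(0,+\infty]$. In particular, $\CMT_{a,b}(\alpha,\beta)=+\infty$ for $\alpha>\alpha_Q$.

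Let $\alpha\le\alpha_Q$ and $\kappa=(\alpha/\alpha_Q)^{Q-1}$. For an admissible $u$ with $\|D_Hu\|_Q=\rho$, Theorem \ref{key} gives
\begin{equation}\label{H}
J_\alpha(u)=J(\kappa^{1/Q}u)\lesssim H(\rho)^\sigma,\qquad H(\rho):=\frac{(1-\rho^a)^{Q/b}}{1-\kappa\rho^Q} .
\end{equation}
The function $H$ is bounded on $(0,1)$ if $\kappa<1$. If $\kappa=1$, it is comparable to $(1-\rho)^{Q/b-1}$, and hence bounded for $b\le Q$. If $\kappa=1$ and $b>Q$, then
\[
\CMT_{a,b}(\alpha_Q,\beta)\ge\mathcal M\big(\rho^Q,(1-\rho^a)^{Q/b}\big)\gtrsim H(\rho)^\sigma\to+\infty\qquad\text{as }\rho\to1 .
\]
This proves the finiteness criterion.

Finally, let $\beta>0$, and suppose that $\alpha<\alpha_Q$, or that $\alpha=\alpha_Q$ and $b<Q$. Take a maximizing sequence $\{u_j\}_j$ and set $\rho_0=\sup_j\|D_Hu_j\|_Q\le1$. In the second case $\rho_0<1$. Indeed, each $\|D_Hu_j\|_Q$ is less than $1$, and along a subsequence with $\|D_Hu_j\|_Q\to1$ we would have $J(u_j)\to0$ by \eqref{H}. In both cases, therefore, $\alpha\rho_0^{Q'}<\alpha_Q$.

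Apply Lemma \ref{compact} to $u_j/\rho_0$ and $F(t)=\Phi(\sigma\alpha\rho_0^{Q'}t^{Q'})$. Along a subsequence, $u_j\rightharpoonup u$ and $J_\alpha(u_j)\to J_\alpha(u)$. The constraint passes to the weak limit, so $u$ is a maximizer. \qed

\section{Scope and Open Questions}\label{secopen}
The application to normalized ground states in \cite{KLMS} is a separate variational argument built on these inequalities, and we have not revisited it. Two attainment problems lie outside both that work and this one.
\begin{itemize}
\item[$\diamond$] Do maximizers exist when $\beta=0$? Translation invariance makes Lemma \ref{compact} false in that case.
\item[$\diamond$] Is $\CMT_{a,Q}(\alpha_Q,\beta)$ attained? Here $H(\rho)\to a/Q>0$ as $\rho\to1$, so \eqref{H} no longer excludes concentration.
\end{itemize}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Adams} D.R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. (2) \textbf{128} (1988), 385--398.

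\bibitem{BT} Z.M. Balogh, J.T. Tyson, \emph{Polar coordinates in Carnot groups}, Math. Z. \textbf{241} (2002), 697--730.

\bibitem{CC} L. Carleson, S.-Y.A. Chang, \emph{On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. (2) \textbf{110} (1986), 113--127.

\bibitem{CLZ} L. Chen, G. Lu, M. Zhu, \emph{Sharpened Trudinger--Moser inequalities on the Euclidean space and Heisenberg group}, J. Geom. Anal. \textbf{31} (2021), 12155--12181.

\bibitem{CL} W.S. Cohn, G. Lu, \emph{Best constants for Moser--Trudinger inequalities on the Heisenberg group}, Indiana Univ. Math. J. \textbf{50} (2001), 1567--1591.

\bibitem{DWZ} J. Deng, X.-J. Wang, B. Zhou, \emph{Moser--Trudinger inequalities and the complex Monge--Amp\`ere mean field equation}, arXiv:2611.22876.

\bibitem{FS} G.B. Folland, E.M. Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.

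\bibitem{FMQ} L. Fontana, C. Morpurgo, L. Qin, \emph{Moser--Trudinger inequalities: from local to global}, arXiv:2408.06989.

\bibitem{GN} N. Garofalo, D.-M. Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. \textbf{49} (1996), 1081--1144.

\bibitem{IIW} N. Ikoma, M. Ishiwata, H. Wadade, \emph{Existence and non-existence of maximizers for the Moser--Trudinger type inequalities under inhomogeneous constraints}, Math. Ann. \textbf{373} (2019), 831--851.

\bibitem{INW} M. Ishiwata, M. Nakamura, H. Wadade, \emph{On the sharp constant for the weighted Trudinger--Moser type inequality of the scaling invariant form}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{31} (2014), 297--314.

\bibitem{KR} A. Kor\'anyi, H.M. Reimann, \emph{Horizontal normal vectors and conformal capacity of spherical rings in the Heisenberg group}, Bull. Sci. Math. (2) \textbf{111} (1987), 3--21.

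\bibitem{KLMS} S. Kumar, N. Lam, D.K. Mahanta, A. Sarkar, \emph{Sharp constants and maximizers for weighted Moser--Trudinger inequalities on the Heisenberg group}, arXiv:2611.10900.

\bibitem{Lam} N. Lam, \emph{Maximizers for the singular Trudinger--Moser inequalities in the subcritical cases}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4885--4892.

\bibitem{LL} N. Lam, G. Lu, \emph{Sharp Moser--Trudinger inequality on the Heisenberg group at the critical case and applications}, Adv. Math. \textbf{231} (2012), 3259--3287.

\bibitem{LLT12} N. Lam, G. Lu, H. Tang, \emph{On nonuniformly subelliptic equations of $Q$-sub-Laplacian type with critical growth in the Heisenberg group}, Adv. Nonlinear Stud. \textbf{12} (2012), 659--681.

\bibitem{LLT14} N. Lam, G. Lu, H. Tang, \emph{Sharp subcritical Moser--Trudinger inequalities on Heisenberg groups and subelliptic PDEs}, Nonlinear Anal. \textbf{95} (2014), 77--92.

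\bibitem{LLT17} N. Lam, G. Lu, H. Tang, \emph{Sharp affine and improved Moser--Trudinger--Adams type inequalities on unbounded domains in the spirit of Lions}, J. Geom. Anal. \textbf{27} (2017), 300--334.

\bibitem{LLZ} N. Lam, G. Lu, L. Zhang, \emph{Equivalence of critical and subcritical sharp Trudinger--Moser--Adams inequalities}, Rev. Mat. Iberoam. \textbf{33} (2017), 1219--1246.

\bibitem{Mazya} V. Maz'ya, \emph{Conductor and capacitary inequalities for functions on topological spaces and their applications to Sobolev-type imbeddings}, J. Funct. Anal. \textbf{224} (2005), 408--430.

\bibitem{Moser} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. \textbf{20} (1970/71), 1077--1092.

\bibitem{Ozawa} T. Ozawa, \emph{On critical cases of Sobolev's inequalities}, J. Funct. Anal. \textbf{127} (1995), 259--269.

\bibitem{RY} M. Ruzhansky, N. Yessirkegenov, \emph{Hypoelliptic functional inequalities}, arXiv:1805.01064.

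\end{thebibliography}
\end{document}
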